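\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\mbR{\mathbb{R}}
\def\bv{\mathbf{v}}
\def\be{\mathbf{e}}
\def\bX{\mathbf{X}}
\def\msC{\mathscr{C}}
\def\msN{\mathscr{N}}
\def\msR{\mathscr{R}}
\def\Div{{\rm div}}
\def\Omb{\overline{\Omega}}

\begin{document}

\title[A short proof of shear rigidity in a strip]{A short proof of the
streamline characterization of shear flows in an infinite strip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gui, Wang, Xu and Yang proved that a $C^1$ steady Euler flow in an infinite
strip, tangent to the walls, is a shear flow exactly when almost all of its
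regular streamlines run from one end of the strip to the other. We give a short
and elementary proof of this theorem, in three steps. First, the hypothesis
bounds the Bernoulli function and limits the growth of the kinetic energy.
Second, a nonconstant pressure cannot fall below the infimum of the Bernoulli
function. Third, we cut the strip along a streamline on which this infimum is
nearly attained, and the balance of vertical momentum on the two sides shows
that the vertical velocity is zero. The total curvature and the far-field
limits of the flow are not used.
\end{abstract}

\maketitle

\section{Introduction}

A steady flow of an ideal incompressible fluid in the strip
$\Omega=\mbR\times(-1,1)$ consists of a velocity $\bv=(v_1,v_2)$ and a pressure
$P$ satisfying the Euler equations
\begin{equation}\label{Euler}
\bv\cdot\nabla\bv+\nabla P=0,\qquad \Div\,\bv=0\qquad\hbox{in }\Omega,
\end{equation}
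and the slip condition on the two walls,
\begin{equation}\label{SBC}
v_2=0\qquad\hbox{on }\partial\Omega.
\end{equation}
The simplest solutions are the shear flows $\bv=(v_1(x_2),0)$ with constant
pressure. The rigidity problem is to recognize them among all solutions.

Hamel and Nadirashvili \cite{HN} showed that $C^2$ solutions with
$\inf|\bv|>0$ are shear flows. It is not enough to exclude stagnation points:
the flows constructed in \cite{DR,GRXX} have none, and yet have streamlines that
return to the end of the strip from which they came. Later criteria allow
stagnation. Gui, Xie and Xu \cite{GXX1} classified bounded flows by the set of
directions of the velocity. For periodic flows, Drivas and Nualart \cite{DN}
proved rigidity in the laminar case, and Gui, Xie and Xu \cite{GXX2} proved it
whenever no closed streamline is contractible. Most recently, Gui, Wang, Xu and
Yang \cite{GWXY} found a characterization that requires neither periodicity nor
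boundedness. The aim of this note is a simpler proof of their theorem.

We recall the setting of \cite{GWXY}. Let $\bv,P\in C^1(\Omb)$ solve
\eqref{Euler}--\eqref{SBC}; this notation implies no bound at infinity. Write
$\partial_i=\partial_{x_i}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The
stream function
\[
u(x_1,x_2)=\int_{x_2}^1v_1(x_1,t)\,dt
\]
belongs to $C^2(\Omb)$ and satisfies $\nabla^\perp u=\bv$. It equals $0$ on the
upper wall and a constant $c$ on the lower wall. Its sets of critical and regular
values are
\[
\msC(u)=u\big(\{x\in\Omb:\bv(x)=0\}\big),\qquad
\msR(u)=u(\Omb)\setminus\msC(u).
\]
By a \emph{regular streamline} at level $r\in\msR(u)\setminus\{0,c\}$ we mean a
connected component of $u^{-1}(r)$. A curve is \emph{longitudinal} if it is the
image of a continuous map $(\gamma_1,\gamma_2):\mbR\to\Omega$ with
$\gamma_1(s)\to\pm\infty$ as $s\to\pm\infty$.

\begin{theorem}[Gui--Wang--Xu--Yang]\label{thm_main}
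For a solution $\bv,P\in C^1(\Omb)$ of \eqref{Euler}--\eqref{SBC}, each of the
following properties implies the other two.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The velocity has the form $\bv=(v_1(x_2),0)$.
\item At all levels $r\in\msR(u)\setminus\{0,c\}$, all regular streamlines are
longitudinal.
\item The same holds at all levels $r\in\msR(u)\setminus(\msN\cup\{0,c\})$, for
some set $\msN\subset\mbR$ of Lebesgue measure zero.
\end{enumerate}
\end{theorem}

Our proof is built on the Bernoulli function
\[
B=P+\tfrac12|\bv|^2.
\]
We make two remarks before describing it.

\begin{remark}
Condition \textup{(iii)} is used only in Section~\ref{sec_bounds}. The later
sections show that a $C^1$ solution is a shear flow as soon as $B$ is bounded
below, $\int_{\Omega\cap\{|x_1|<R\}}|\bv|^2\,dx=o(R^2)$, and each set
$\{B<\inf B+\varepsilon\}$, $\varepsilon>0$, contains a longitudinal curve.
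\end{remark}

\begin{remark}
Beyond calculus and basic integration theory, we use two classical facts. One is
the Morse--Sard theorem \cite{Morse}: the critical values of a $C^2$ function on
an open subset of $\mbR^2$ form a null set. The other is the crossing lemma (see
\cite{Maehara}): in a closed rectangle, any path joining the left and right sides
meets any path joining the top and bottom.
\end{remark}

The proof in \cite{GWXY} shows that the total curvature
$\int_\Omega(|\nabla\bv|^2-|\nabla|\bv||^2)\,dx$ is first finite and then zero.
It uses $W^{2,p}$ estimates, the area and coarea formulas, bounds for the turning
of simple arcs, the far-field convergence of the pressure proved in \cite{GLXX},
and a compactness analysis of translates of the flow. None of these is needed
here.

The idea is as follows. Normalize the pressure so that $\inf B=0$. Away from
stagnation points,
\begin{equation}\label{eq_pressure}
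\Div\big(|\bv|^{-2}\nabla P\big)=0.
\end{equation}
At a stagnation point $P=B\ge0$, so \eqref{eq_pressure} holds on all of
$\{P<0\}$, however complicated the stagnation set may be. This gives $P\ge0$,
unless $P$ is constant. Now suppose for a moment that $B=0$ on a smooth
longitudinal curve. Then both $P$ and $\bv$ vanish there, so the parts of the
fluid above and below the curve exchange no momentum. We may therefore test the
vertical momentum equation with $x_2-1$ above the curve and with $x_2+1$ below
it. The walls contribute nothing, and formally
\[
\int_\Omega(v_2^2+P)\,dx=0,
\]
whence $v_2=0$. In the actual proof, (iii) supplies longitudinal streamlines on
which $B$ is arbitrarily small, and this is enough.

Several ingredients come from earlier work. The bounds for the stream function
and the vorticity in Section~\ref{sec_bounds}, and the way of obtaining them, are
those of \cite[Section~2]{GWXY}; we prove them again, together with the bound for
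$B$. Equation \eqref{eq_pressure}, tested with truncations of $P$, was used by
Gui, Li, Xie and Xu \cite{GLXX} for flows without stagnation points. The cutoff
argument we apply to it is that of Berestycki, Caffarelli and Nirenberg
\cite{BCN}. The inequality $P\ge\inf B$ is a version of Modica's estimate
\cite{Modica}: if $\Delta u=F'(u)$ and $B=F(u)$, it reads
$\frac12|\nabla u|^2\le F(u)-\inf F(u)$. Combining such a sign condition with the
momentum balance is familiar both for semilinear equations (see, e.g.,
\cite{Smyrnelis}) and in Liouville theorems for fluids \cite{Chae}. Closest to
our last step is the work of Cao, Fan and Zhan \cite{CFZ} on flows with $v_1\ge0$
in a bounded rectangle. They test the vertical momentum equation with the
difference between $x_2$ and the mean height of a regularized streamline. What we
add is the cut at the lowest Bernoulli level, which needs no sign condition on
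$v_1$ and no information on the shape of the streamlines.

Section~\ref{sec_bounds} draws the consequences of (iii) that we need.
Section~\ref{sec_pressure} gives the lower bound for the pressure.
Section~\ref{sec_vanish} carries out the cut and proves Theorem~\ref{thm_main}.

\medskip

\section{Bounds for the Bernoulli function and the energy}\label{sec_bounds}

Let $\omega=\partial_1v_2-\partial_2v_1=\Delta u\in C(\Omb)$ be the vorticity.
The momentum equation in \eqref{Euler} says that $\partial_1B=\omega v_2$ and
$\partial_2B=-\omega v_1$. Thus
\begin{equation}\label{eq_Bernoulli}
\nabla B=\omega\nabla u,\qquad\hbox{and in particular}\qquad\bv\cdot\nabla B=0.
\end{equation}
Near a point of $\Omega$ where $\nabla u\ne0$, take $u$ as one of two local
coordinates. Then \eqref{eq_Bernoulli} gives $B=f(u)$ and $\omega=f'(u)$ there,
for some $f\in C^1$. Hence $B$ and $\omega$ are constant on each regular
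streamline.

\begin{lemma}\label{lemma_bounds}
Assume \textup{(iii)} and $\bv\not\equiv0$. Then $u$, $\omega$ and $B$ are
bounded. Moreover, for every $\varepsilon>0$ there is a longitudinal streamline
on which $B<\inf_\Omega B+\varepsilon$.
\end{lemma}

\begin{proof}
The set $Z=\msC(u)\cup\msN\cup\{0,c\}$ is null by the Morse--Sard theorem. By
(iii),
\[
S=\{x\in\Omb:u(x)\notin Z\}
\]
is a union of longitudinal regular streamlines. Each of them meets the compact
segment $\{0\}\times[-1,1]$, and $(u,\omega,B)$ is constant on each. So
$(u,\omega,B)$ is bounded on $S$. By continuity, both assertions will follow if
every value of $(u,\omega,B)$ is attained on $\overline S$.

If $\bv(x)\ne0$, the image under $u$ of any neighborhood of $x$ contains an
interval of positive length, and hence a value outside $Z$. Thus
$x\in\overline S$. It follows that $\overline S\ne\emptyset$ and that $\bv=0$ on
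the relatively open set $\Omb\setminus\overline S$. Therefore $\nabla u$,
$\omega$ and $\nabla B$ all vanish on this set. Consequently $(u,\omega,B)$ is
constant on the segment joining any point of $\Omb\setminus\overline S$ to a
nearest point of $\overline S$.
\end{proof}

Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
For $R\ge1$ we write, here and below,
\[
\eta=\eta(x_1)=\chi(x_1/R),\qquad E(R)=\int_\Omega(\eta')^2|\bv|^2\,dx.
\]

\begin{lemma}\label{lemma_energy}
If $u$ and $\omega$ are bounded, then $E(R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The function $\tilde u=u+\frac c2(x_2-1)$ is bounded, vanishes on both walls, and
satisfies $\Delta\tilde u=\omega$. Multiplying this equation by $\eta^2\tilde u$
and integrating by parts, we find
\[
\int_\Omega\eta^2|\nabla\tilde u|^2\,dx
=\int_\Omega\Big(\tfrac12(\eta^2)''\,\tilde u^2-\eta^2\,\tilde u\,\omega\Big)dx
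=O(R).
\]
Since $|\bv|\le|\nabla\tilde u|+|c|/2$, the integral of $|\bv|^2$ over
$\Omega\cap\{|x_1|<R\}$ is $O(R)$. Hence $E(R)=O(1/R)$.
\end{proof}

\medskip

\section{Nonnegativity of the pressure}\label{sec_pressure}

The next statement involves no assumption on the streamlines.

\begin{prop}\label{prop_pressure}
Let $\bv,P\in C^1(\Omb)$ solve \eqref{Euler}--\eqref{SBC}, with $B\ge0$ and
$E(R)\to0$. Then either $P\ge0$ in $\Omb$, or $P$ is constant.
\end{prop}

We first record the weak form of \eqref{eq_pressure}. The test function need not
vanish on the walls.

\begin{lemma}\label{lemma_weak}
If $\varphi$ is Lipschitz on $\Omb$ and has compact support in
$\{x\in\Omb:\bv(x)\ne0\}$, then
\[
\int_{\{\bv\ne0\}}\frac{\nabla P\cdot\nabla\varphi}{|\bv|^2}\,dx=0.
\]
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\varphi$ is supported in a disk, or
in a half-disk centered on a wall, where $\bv=|\bv|(\cos\theta,\sin\theta)\ne0$
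with $\theta\in C^1$. There $|\bv|^2\nabla\theta=v_1\nabla v_2-v_2\nabla v_1$, so
\eqref{Euler} gives
\[
|\bv|^2\partial_1\theta=\bv\cdot\nabla v_2=-\partial_2P,\qquad
|\bv|^2\partial_2\theta=-\bv\cdot\nabla v_1=\partial_1P.
\]
That is, $|\bv|^{-2}\nabla P=-\nabla^\perp\theta$. Next,
\[
\int_\Omega\nabla^\perp\theta\cdot\nabla\varphi\,dx
=\int_\mbR\big[\varphi\,\partial_1\theta\big]_{x_2=-1}^{x_2=1}\,dx_1.
\]
This is the divergence theorem when $\theta$ is smooth, and it extends to
$\theta\in C^1$ by approximation. On a wall $\theta$ takes values in
$\pi\mathbb Z$ by \eqref{SBC}, so $\partial_1\theta=0$ and the right-hand side
vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_pressure}]
Suppose that $P<-\delta$ at some point, where $\delta>0$. Let
$w=\max\{-P-\delta,0\}$. On the support of $w$,
\begin{equation}\label{ineq_speed}
\tfrac12|\bv|^2=B-P\ge-P=w+\delta,
\end{equation}
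so Lemma~\ref{lemma_weak} applies to $\varphi=\eta^2w$. Since
$\nabla w=-\nabla P$ on $\{w>0\}$ and $\nabla w=0$ a.e.\ elsewhere, we obtain
\[
\int_{\{w>0\}}\frac{\eta^2|\nabla w|^2}{|\bv|^2}\,dx
=-2\int_{\{w>0\}}\frac{\eta\eta'\,w\,\partial_1w}{|\bv|^2}\,dx.
\]
The Cauchy--Schwarz inequality and \eqref{ineq_speed} yield
\[
\int_{\{w>0\}}\frac{\eta^2|\nabla w|^2}{|\bv|^2}\,dx
\le4\int_{\{w>0\}}\frac{(\eta')^2w^2}{|\bv|^2}\,dx\le E(R).
\]
Letting $R\to\infty$ gives $\nabla w=0$ a.e., so $w$ is constant. This constant
is positive by the choice of $\delta$. Hence $P=-w-\delta$ is constant.
\end{proof}

\medskip

\section{Vanishing of the vertical velocity}\label{sec_vanish}

We now make the cut described in the introduction.

\begin{prop}\label{prop_cut}
Let $\bv,P\in C^1(\Omb)$ solve \eqref{Euler}--\eqref{SBC}, with $P\ge0$ and
$E(R)\to0$. Suppose that for every $\varepsilon>0$ there is a longitudinal curve
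on which $B<\varepsilon$. Then $v_2\equiv0$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ and a longitudinal curve $\Gamma\subset\{B<\varepsilon\}$.
It is a closed set disjoint from the walls. By the crossing lemma, applied in a
long rectangle $[-L,L]\times[-1,1]$, every path in $\Omb$ from one wall to the
other meets $\Gamma$. So the walls lie in different components of the relatively
open set $\Omb\setminus\Gamma$. Let $\sigma=1$ on the component containing the
upper wall, and $\sigma=-1$ on the rest of $\Omb$.

Choose a smooth $\zeta:\mbR\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$, $\zeta=1$
on $[2,\infty)$ and $|\zeta'|\le2$. Define
\[
\psi=(x_2-\sigma)\,\zeta(B/\varepsilon).
\]
The function $\sigma$ is locally constant off $\Gamma$, and
$\zeta(B/\varepsilon)$ vanishes in a neighborhood of $\Gamma$. Hence
$\psi\in C^1(\Omb)$. Also $|\psi|\le2$, and $\psi=0$ on both walls.

Let $\be_2=(0,1)$. By \eqref{Euler}, the $C^1$ field $\bX=v_2\bv+P\be_2$ is
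divergence free. Testing with $\eta^2\psi$ gives
\begin{equation}\label{eq_momentum}
\int_\Omega\eta^2\,\bX\cdot\nabla\psi\,dx
=-2\int_\Omega\eta\eta'\,\psi\,v_1v_2\,dx.
\end{equation}
Since $\bv\cdot\nabla B=0$, we have
\[
\bX\cdot\nabla\psi
=\zeta(B/\varepsilon)\,(v_2^2+P)
+(x_2-\sigma)\,\zeta'(B/\varepsilon)\,\frac P\varepsilon\,\partial_2B.
\]
The first term is nonnegative, and it is at least $v_2^2$ where
$B\ge2\varepsilon$. The second vanishes unless $\varepsilon<B<2\varepsilon$. In
that case $0\le P\le B<2\varepsilon$, so its absolute value is at most
$8|\nabla B|$. Thus \eqref{eq_momentum} implies
\begin{equation}\label{ineq_cut}
\int_{\{B\ge2\varepsilon\}}\eta^2v_2^2\,dx
\le4\int_\Omega\eta\,|\eta'v_1v_2|\,dx
+8\int_{\{0<B<2\varepsilon\}}\eta^2|\nabla B|\,dx.
\end{equation}

The curve $\Gamma$ no longer appears in \eqref{ineq_cut}. Let
$\varepsilon\downarrow0$ with $R$ fixed. The sets $\{0<B<2\varepsilon\}$ decrease
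to the empty set and $\eta^2|\nabla B|$ is integrable, so the last integral tends
to zero. The sets $\{B\ge2\varepsilon\}$ increase to $\{B>0\}$, which contains
$\{\bv\ne0\}$ because $P\ge0$. Therefore
\[
\int_\Omega\eta^2v_2^2\,dx
\le4\int_\Omega\eta\,|\eta'v_1v_2|\,dx
\le4\,E(R)^{1/2}\Big(\int_\Omega\eta^2v_2^2\,dx\Big)^{1/2}.
\]
So $\int_\Omega\eta^2v_2^2\,dx\le16E(R)$, and letting $R\to\infty$ gives
$v_2\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Under (i), $u$ depends only on $x_2$, and each regular level set is a finite
union of horizontal lines. This gives (ii), and (ii) gives (iii) with
$\msN=\emptyset$.

Assume (iii). We may suppose that $\bv\not\equiv0$. By Lemma~\ref{lemma_bounds},
we can add a constant to $P$ so that $\inf_\Omega B=0$, and then each set
$\{B<\varepsilon\}$ contains a longitudinal curve. By
Lemmas~\ref{lemma_bounds} and~\ref{lemma_energy}, $E(R)\to0$.
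Proposition~\ref{prop_pressure} leaves two cases.

If $P\ge0$, then $v_2\equiv0$ by Proposition~\ref{prop_cut}. If $P$ is constant,
then $\bv\cdot\nabla\bv=0$, so each fluid particle moves along a straight line
with constant velocity. A particle with $v_2\ne0$ would reach a wall with
$v_2\ne0$, contrary to \eqref{SBC}. So $v_2\equiv0$ in this case too.

Finally, $\partial_1v_1=-\partial_2v_2=0$, and (i) follows.
\end{proof}

\end{document}
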